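# There need not be a random forcing at an inaccessible cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah asked whether an inaccessible cardinal $\kappa$ carries an analogue of random forcing: a nontrivial forcing that is ${<}\kappa$-closed, $\kappa^+$-cc and $\kappa^\kappa$-bounding. Such forcings were known under additional hypotheses. We show, relative to a weakly compact cardinal, that there may be none. In the same model no ideal on $2^\kappa$ has the completeness, saturation and Egorov properties of the Lebesgue null ideal. The proof establishes the consistency of a P-ideal dichotomy at uncountable cardinals.

## 1. Introduction

Baire category generalizes from $2^\omega$ to $2^\kappa$. A basic problem of generalized descriptive set theory is whether measure does too. Agostini, Barrera and Dimonte [ABD] excluded continuous $\kappa^+$-additive measures with values in totally ordered monoids with continuous infinite sums. Their theorem does not decide whether there is an analogue of the null ideal or of the random algebra. These can exist without a numerical measure, and they are what most set-theoretic applications need; see [KLLS], [BGS] and [MŠRV].

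Throughout, $\kappa$ is regular and uncountable. Consider the game of length $\theta$ on a forcing in which, at round $i$, COM plays a condition $p_i$ below all earlier moves, with $p_0=1$, and INC replies with $q_i\le p_i$. The forcing is *$\theta$-strategically closed* if COM has a strategy that always provides a move. Every ${<}\kappa$-closed forcing is $\kappa$-strategically closed.

A forcing is *bounding* if every function $\kappa\to\kappa$ in the extension is pointwise below one from the ground model. Such a forcing keeps $\kappa$ regular.

**Definition.** A forcing is *random-like at $\kappa$* if it is atomless, $\kappa^+$-cc, $\kappa$-strategically closed and bounding.

The Borel subsets of $2^\kappa$ are generated from the cones $[t]$, $t\in2^{<\kappa}$, by complements and unions of size $\kappa$.

**Definition.** A proper ideal of Borel subsets of $2^\kappa$ is *null-like* if:

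1. it contains all singletons and is closed under unions of size $\kappa$;
2. there is no family of $\kappa^+$ pairwise disjoint positive sets;
3. whenever $P$ is positive and, for each $i<\kappa$, the Borel sets $B_{i,\gamma}$ ($\gamma<\kappa$) cover $P$, there is $g\in\kappa^\kappa$ such that $P\cap\bigcap_{i<\kappa}\bigcup_{\gamma<g(i)}B_{i,\gamma}$ is positive.

For Lebesgue measure, (3) is the $\varepsilon/2^n$ argument behind the theorems of Egorov and Lusin.

### Previous results

Shelah asked whether random-like forcings exist at inaccessible cardinals; see [Sh, Question 1.1(2)] and the introduction of [FL]. The previous answers were positive and used extra hypotheses.

- Shelah [Sh] constructed one when $\kappa$ is weakly compact. Its ideal is studied in [BGS].
- Friedman and Laguzzi [FL] constructed one at any inaccessible $\kappa$ from a diamond principle at $\kappa^+$ that holds in $L$.
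- Cohen and Shelah [CS] stated an existence theorem from diamond on a suitable stationary subset of $\kappa$. That statement conflicts with Theorem A below. Section 7 explains, independently of our proof, why their forcing is not bounding when the stationary set is non-reflecting.

### New results

A set $S\subseteq\kappa$ of nonzero limit ordinals is *non-reflecting* if every limit $\beta<\kappa$ has a club subset disjoint from $S$.

**Theorem A.** *Let $\kappa$ be inaccessible, and let $S\subseteq\kappa$ be a non-reflecting stationary set such that $\diamondsuit_S$ holds. Let $\lambda>\kappa$ be weakly compact, with $2^\lambda=\lambda^+$. There is a ${<}\kappa$-closed, $\lambda$-cc forcing extension in which $\lambda=\kappa^+$ and:*

1. *there is no random-like forcing at $\kappa$;*
2. *there is no null-like ideal on $2^\kappa$.*

No restriction is placed on the size or definability of the forcing in (1). Part (2) excludes every notion of measure whose null sets form a null-like ideal, wherever the measure takes its values.

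By Jensen's theorems [Je], in $L$ every inaccessible cardinal that is not weakly compact carries such an $S$. So over $L$, below a weakly compact cardinal, Theorem A applies to every inaccessible not covered by Shelah's construction.

**Corollary B.** *If a weakly compact cardinal is consistent, then the existence of a random-like forcing at the least inaccessible $\kappa$ is independent of ZFC + "there is an inaccessible". This remains true if the closure requirement is strengthened to ${<}\kappa$-closure, as in [FL], or weakened to $\theta$-strategic closure for all $\theta<\kappa$, as in [Sh].*

The proof goes through a dichotomy of independent interest. Call a set *small* if it has size less than $\kappa$, and write $A\subseteq^*B$ if $A\setminus B$ is small. A *P-ideal* on a set of size $\kappa$ is an ideal $\mathcal I$ containing all small sets, in which any $\kappa$ members have a $\subseteq^*$-upper bound. Let $\mathcal I^\perp$ be the family of sets having small intersection with every member of $\mathcal I$. The ideal is *tall* if every member of $\mathcal I^\perp$ is small.

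**The dichotomy $\mathsf D_\kappa$.** For every P-ideal $\mathcal I$ on $\kappa$ and every $\mathcal X\subseteq\mathcal P(\kappa)$, one of the following holds.

- **(D1)** There are $Y_i\in\mathcal I^\perp$, for $i<\kappa$, such that every $X\in\mathcal X$ is included in some $Y_i$.
- **(D2)** There are $X_z\in\mathcal X$ and $A_\eta\in\mathcal I$, for $z,\eta<\kappa^+$, such that $\{z<\eta:X_z\cap A_\eta\subseteq y\}$ is small for every $\eta<\kappa^+$ and every small $y$.

**Theorem C.** *Let $\kappa$ be any regular uncountable cardinal, and let $\lambda>\kappa$ be weakly compact with $2^\lambda=\lambda^+$. In a ${<}\kappa$-closed, $\lambda$-cc extension, $\lambda=\kappa^+$, $\mathsf D_\kappa$ holds, and there are no $\kappa^+$-Suslin trees.*

### Method

The dichotomy is modelled on the P-ideal dichotomy of Abraham and Todorčević [AT, To]. We apply it to bounding algebras as Balcar–Jech–Pazák [BJP] and Veličković [Ve] did for von Neumann's problem.

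At $\omega$ their argument produces a Maharam submeasure. At $\kappa$ we reach a contradiction instead, using a new gluing principle along $S$ (Sections 2 and 3). The chain condition of our iteration is proved by the splitting method of Laver and Shelah [LS] (Section 4). The gluing principle needs closed quotients, which that method does not provide. We obtain them by cutting the iteration at ordinals of countable cofinality (Section 5).

Below, $\chi$ denotes a sufficiently large regular cardinal.

## 2. Two principles that exclude random forcing

**The gluing principle $\mathsf G(S)$.** Let $\mathcal J$ be a tall P-ideal on $\kappa$, and let $Y$ be a family of small subsets of $\kappa$. Suppose that for every $E\in\mathcal J$ there is $\gamma<\kappa$ such that $E\setminus\gamma$ includes no member of $Y$. Then there is a club $D\subseteq\kappa$ such that $S\cap D$ includes no member of $Y$.

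**Lemma 2.1.** *Let $\mathbb B$ be a $\kappa^+$-cc, bounding, complete Boolean algebra. Let $|W|=\kappa$ and $b:W\to\mathbb B$. Then*
$$\mathcal I_b=\{A\subseteq W:\ \Vdash\{a\in A:b(a)\in\dot G\}\text{ is small}\}$$
*is a P-ideal.*

*Proof.* Take $W=\kappa$. Given $A_i\in\mathcal I_b$ for $i<\kappa$, let $\dot f(i)$ name a strict upper bound for $\{a\in A_i:b(a)\in\dot G\}$. There is a maximal antichain of conditions each forcing a specific ground-model bound on $\dot f$. It has size at most $\kappa$, so a single $g\in\kappa^\kappa$ is forced to dominate $\dot f$ eventually. Then $\bigcup_i(A_i\setminus g(i))\in\mathcal I_b$. ∎

**Proposition 2.2.** *Suppose $\kappa$ is inaccessible and $\diamondsuit_S$, $\mathsf D_\kappa$ and $\mathsf G(S)$ hold. Let $\mathbb B$ be a $\kappa^+$-cc complete Boolean algebra, and let $\dot x$ name a new element of $2^\kappa$. Assume:*

(†) *for every nonzero $p$ there is $x\in2^\kappa$ such that $p\wedge\|x{\restriction}\delta\subseteq\dot x\|\ne0$ for all $\delta<\kappa$.*

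*Then $\mathbb B$ is not bounding.*

*Proof.* Suppose $\mathbb B$ is bounding. Fix a diamond sequence $\langle t_\delta:\delta\in S\rangle$ with $t_\delta\in2^\delta$. Put $h(\delta)=\|t_\delta\subseteq\dot x\|$ for $\delta\in S$, and $h(\delta)=0$ otherwise. Every $x$ supplied by (†) is guessed stationarily often, so
$$\bigvee_{\delta\in S\cap D}h(\delta)=1\quad\text{for every club }D.\tag{1}$$

Let $\mathcal J=\mathcal I_h$. We check that this P-ideal is tall. If $E\notin\mathcal J$, some $p$ forces $t_\delta\subseteq\dot x$ for unboundedly many $\delta\in E\cap S$. Take $x$ as in (†). For every $i<\kappa$ there are then unboundedly many $\delta\in E\cap S$ with $x{\restriction}i\subseteq t_\delta$. Choose such $\delta_i$, increasing with $i$. If $\dot x$ extended $\kappa$ many $t_{\delta_i}$, it would equal $x$. Hence $\{\delta_i:i<\kappa\}\in\mathcal J$.

Let $W$ be the set of nonempty small subsets of $\kappa$. Define
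$$b(a)=\bigvee_{\delta\in a}h(\delta),\qquad X(p)=\{a\in W:p\le b(a)\}.$$
Apply $\mathsf D_\kappa$ to $\mathcal I=\mathcal I_b$ and $\mathcal X=\{X(p):p\ne0\}$.

Suppose (D2) holds, with $X_z=X(p_z)$. By the $\kappa^+$-cc, some condition forces $p_z\in\dot G$ for unboundedly many $z<\kappa^+$. In such an extension, choose $\eta<\kappa^+$ with $\kappa$ many of these $z$ below it. The set $\{a\in A_\eta:b(a)\in G\}$ is small, so it is included in a small ground-model set $y$. Each of these $z$ satisfies $X_z\cap A_\eta\subseteq y$, contradicting (D2).

So (D1) holds, with sets $Y_i$. Each $Y_i$ satisfies the hypothesis of $\mathsf G(S)$ for $\mathcal J$. Otherwise some $E\in\mathcal J$ would include $\kappa$ pairwise disjoint members of $Y_i$, and these would form a set in $\mathcal I$. Choose clubs $D_i$ such that $S\cap D_i$ includes no member of $Y_i$.

By (1) and bounding, there are $p\ne0$ and $g\in\kappa^\kappa$ such that
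$$S\cap D_i\cap g(i)\in X(p)\quad\text{for every }i<\kappa.$$
But $X(p)\subseteq Y_i$ for some $i$. This contradicts the choice of $D_i$. ∎

## 3. Closed collapses force gluing

**Theorem 3.1.** *Let $\kappa$ be inaccessible, let $S\subseteq\kappa$ be non-reflecting, and let $Y$ be a family of small subsets of $\kappa$. Let $\mathbb R$ be a ${<}\kappa$-closed forcing that collapses $2^\kappa$ to $\kappa$. Then $\mathbb R$ forces that $\mathsf G(S)$ holds for this $Y$ and every tall P-ideal $\mathcal J$ of the extension.*

*Proof.* Working below a condition, assume that $\dot{\mathcal J}$ and $Y$ are forced to satisfy the hypothesis of $\mathsf G(S)$. We find $D$ in the ground model $V$. Put $\theta=(2^\kappa)^+$.

**Step 1: a tower of names.** For $K\subseteq[\kappa]^{<\kappa}\times\kappa$ and $E\subseteq\kappa$, put
$$K[E]=\{\delta:\exists a\subseteq E\ (a,\delta)\in K\}.$$
In the extension there are only $\kappa$ sets $K$ from $V$, and every $\eta<\theta$ has size at most $\kappa$. Since $\mathcal J$ is a tall P-ideal, it contains a $\subseteq^*$-increasing sequence $\langle E_\eta:\eta<\theta\rangle$ such that, for $\xi<\eta$ and $K\in V$, if $K[E_\xi]$ is unbounded then it meets $E_\eta$. Fix names $\dot E_\eta$ for these sets. They have the following property.

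$(*)$ For $\xi<\eta<\theta$ and $r\in\mathbb R$, there are $r'\le r$ and $\gamma<\kappa$ such that for all small $a\subseteq\kappa$ and all $\delta\in[\gamma,\kappa)$: if some extension of $r'$ forces $a\subseteq\dot E_\xi$, then some extension of $r$ forces both $a\subseteq\dot E_\xi$ and $\delta\in\dot E_\eta$.

Indeed, let
$$K=\{(a,\delta):r\Vdash(a\subseteq\dot E_\xi\rightarrow\delta\notin\dot E_\eta)\}.$$
Then $r$ forces that $K[\dot E_\xi]$ misses $\dot E_\eta$, and hence is bounded. Any $r'\le r$ and $\gamma$ with $r'\Vdash K[\dot E_\xi]\subseteq\gamma$ satisfy $(*)$.

**Step 2: an ill-founded copy of the tower.** We use the rank argument familiar from the López-Escobar and Kunen–Martin theorems. Let $\mathfrak A$ be $(H_\chi,\in)$ with a well-ordering and constants for $\kappa$, $\mathbb R$, $Y$ and $\langle\dot E_\eta:\eta<\theta\rangle$.

Consider the tree of complete types over $V_\kappa$ realized in $\mathfrak A$ by finite sequences $\theta>\xi_0>\dots>\xi_n$. It has at most $2^\kappa$ nodes. If it had no infinite branch, its ranks would be bounded below $\theta$. But by induction on $\xi_n$, the type of $(\xi_0,\dots,\xi_n)$ would have rank at least $\xi_n$. So there is an infinite branch.

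By compactness, realize this branch by $\xi_0>\xi_1>\cdots$ in a model of the theory of $(\mathfrak A,v)_{v\in V_\kappa}$. Let $\mathfrak N$ be the Skolem hull of $V_\kappa\cup\{\xi_n:n<\omega\}$. Each element of $\mathfrak N$ is given by a term in finitely many $\xi_n$, and their type over $V_\kappa$ is realized in $\mathfrak A$. Consequently the $V_\kappa$ of $\mathfrak N$ is the true $V_\kappa$.

For $\gamma<\kappa$, let $\mathfrak N_\gamma\prec\mathfrak N$ be the hull of $V_\gamma\cup\{\xi_n:n<\omega\}$ in the countable language of $\mathfrak A$. These hulls are small and form a continuous chain. Therefore
$$D=\{\gamma<\kappa:\gamma\text{ is a nonzero limit ordinal and }\mathfrak N_\gamma\cap\kappa=\gamma\}$$
is a club.

**Step 3: gluing.** We claim:

> If $a\subseteq S\cap D$ is small and nonempty, $n<\omega$, and $r\in\mathfrak N_{\min a}$ is a condition, then $\mathfrak N$ satisfies "some extension of $r$ forces $a\subseteq\dot E_{\xi_n}$".

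The proof is by induction on the order type of $a$, for all $n$ and $r$ simultaneously.

*Suppose $a$ has a largest element $\delta$.* In $\mathfrak N_{\min a}$, choose $r_1\le r$ and $\gamma_1<\kappa$ with
$$r_1\Vdash(\dot E_{\xi_{n+2}}\cup\dot E_{\xi_{n+1}})\setminus\gamma_1\subseteq\dot E_{\xi_n}.$$
In the same hull, choose $r_2\le r_1$ and $\gamma_2$ as in $(*)$ for $r_1$ and the pair $\xi_{n+2}<\xi_{n+1}$. Since $\min a\in D$, we have $\gamma_1,\gamma_2<\min a$.

Some extension of $r_2$ forces $a\cap\delta\subseteq\dot E_{\xi_{n+2}}$. This is trivial if $a\cap\delta=\emptyset$, and is the induction hypothesis otherwise. By $(*)$, some extension of $r_1$ forces this together with $\delta\in\dot E_{\xi_{n+1}}$. That extension forces $a\subseteq\dot E_{\xi_n}$.

*Suppose $a$ has no largest element.* Choose an increasing continuous sequence $\langle\beta_i:i<\mu\rangle$, cofinal in $\sup a$, with $\beta_0=0$ and all $\beta_i\notin S$. Put $a_i=a\cap[\beta_i,\beta_{i+1})$.

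Inside $\mathfrak N$, define a decreasing sequence starting at $r_0=r$, using the well-ordering. Let $r_{i+1}$ be the first extension of $r_i$ forcing $a_i\subseteq\dot E_{\xi_n}$, and at limit stages take the first lower bound.

Suppose $r_i$ is defined and $a_i\ne\emptyset$. Then $r_i$ is definable from $r$, $\xi_n$ and $\langle a_j:j<i\rangle$. Since $\beta_i\notin S$, the limit ordinal $\min a_i$ exceeds $\beta_i$. So $\langle a_j:j<i\rangle\in V_{\min a_i}$, and $r_i\in\mathfrak N_{\min a_i}$. The induction hypothesis for $a_i$ shows that $r_{i+1}$ exists. The recursion therefore never stops, and a lower bound of the whole sequence proves the claim.

Finally, in $\mathfrak N_0$ choose $r$ and $\gamma$ such that $r$ forces that $\dot E_{\xi_0}\setminus\gamma$ includes no member of $Y$. In particular $\emptyset\notin Y$. Since $\gamma<\min D$, the claim shows that $S\cap D$ includes no member of $Y$. ∎

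## 4. The iteration

In Sections 4 and 5, $\kappa$ and $\lambda$ are as in Theorem C.

A *suitable pair* consists of sequences $\langle A_\eta:\eta<\lambda\rangle$ and $\langle X_z:z<\lambda\rangle$ of bounded subsets of $\lambda$ such that:

- **(S1)** $A_\eta\subseteq^*A_{\eta'}$ whenever $\eta<\eta'$;
- **(S2)** if $Y\subseteq\lambda$ has small intersection with every $A_\eta$, then there is $\zeta<\lambda$ such that $X_z\cap\zeta\not\subseteq Y$ for all $z\ge\zeta$.

For example, the *trivial pair* $A_\eta=X_z=\kappa$ is suitable. A *witness* for a pair is an unbounded $Z\subseteq\lambda$ such that
$$\{z\in Z\cap\eta:X_z\cap A_\eta\subseteq y\}\text{ is small for all }\eta<\lambda\text{ and all small }y.$$

### 4.1. Definition

We define $\mathbb P_\alpha$ for $1\le\alpha\le\lambda^+$. At each stage $0<\beta<\lambda^+$ we choose a $\mathbb P_\beta$-name $(\dot A^\beta,\dot X^\beta)$ for a suitable pair. The choices are specified in Section 4.3.

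A condition in $\mathbb P_\alpha$ is a function $p$ whose domain is a small subset of $\alpha$ containing $0$, such that:

- $p(0)\in\mathrm{Col}(\kappa,{<}\lambda)$;
- for $\beta>0$, $p(\beta)=(w^p_\beta,e^p_\beta,y^p_\beta)$ is a triple of small subsets of $\lambda$.

We put $p\le q$ if $p$ includes $q$ componentwise and, for all nonzero $\beta\in\operatorname{dom}q$,
$$z\in w^p_\beta\setminus w^q_\beta,\quad z<\eta\in e^q_\beta\quad\Longrightarrow\quad p{\restriction}\beta\Vdash\dot X^\beta_z\cap\dot A^\beta_\eta\not\subseteq y^q_\beta.\tag{2}$$

By induction on $\alpha$, this order is transitive, and the componentwise union of a decreasing sequence of length less than $\kappa$ is a lower bound. If $q\le p{\restriction}\beta$ in $\mathbb P_\beta$, then $q\cup p{\restriction}[\beta,\alpha)\le p$. So $\mathbb P_\beta$ is a complete suborder of $\mathbb P_\alpha$.

We can always enlarge $e^p_\beta$ and $y^p_\beta$, and we can add to $w^p_\beta$ any ordinal above $\sup e^p_\beta$. Hence, for generic $G$, the set $\bigcup_{p\in G}w^p_\beta$ is a witness for the pair chosen at $\beta$.

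We identify a condition with its set of *entries*. These record:

- that $\beta\in\operatorname{dom}p$ (coordinate $\beta$, height $0$);
- that $\xi$ belongs to a specified component of $p(\beta)$ (coordinate $\beta$, height $\xi$);
- that $p(0)(\nu,j)=\rho$, where $\rho<\nu<\lambda$ and $j<\kappa$ (coordinate $0$, height $\nu$).

### 4.2. The chain condition

Fix $\alpha<\lambda^+$. Let $M\prec H_\chi$ contain $\alpha$ and the iteration up to $\alpha$, with $|M|=\lambda$, $\lambda\subseteq M$ and $M^{<\lambda}\subseteq M$. By weak compactness there is a nonprincipal ultrafilter $\mathcal U$ on $\mathcal P(\lambda)\cap M$ closed under intersections of size less than $\lambda$. "For most $i$" means for all $i$ in some member of $\mathcal U$. A sequence $\langle z_i:i<\lambda\rangle$ of ordinals below $\lambda$ *diverges* if, for each $\zeta<\lambda$, most $z_i$ exceed $\zeta$.

A *thread* is a sequence of conditions $\bar r=\langle r_i:i<\lambda\rangle\in M$. Threads are ordered pointwise. The *root* $\operatorname{rt}\bar r$ is the set of entries that belong to most $r_i$. By completeness of $\mathcal U$, if $F$ is a set of fewer than $\lambda$ entries, then
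$$r_i\cap F=\operatorname{rt}\bar r\cap F\quad\text{for most }i.\tag{3}$$
So the root is small and is included in most $r_i$. The pointwise union of a decreasing sequence of fewer than $\kappa$ threads is a thread, whose root is the union of their roots.

We prove the next two lemmas together by induction on $\alpha$, for all choices of $M$ and $\mathcal U$.

**Lemma 4.1 (splitting).** *Let $0<\beta<\alpha$, and let $(\dot A,\dot X)\in M$ be a $\mathbb P_\beta$-name for a suitable pair. Let $\bar r,\bar s$ be threads in $\mathbb P_\alpha$ with the same root. Let $\langle z_i\rangle,\langle\eta_i\rangle\in M$ diverge, and let $y\subseteq\lambda$ be small. Then there are $a\in\lambda\setminus y$ and threads $\bar r'\le\bar r$, $\bar s'\le\bar s$, with $\operatorname{rt}\bar r'=\operatorname{rt}\bar s'$, such that for most $i$,*
$$r'_i{\restriction}\beta\Vdash a\in\dot X_{z_i}\qquad\text{and}\qquad s'_i{\restriction}\beta\Vdash a\in\dot A_{\eta_i}.$$

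**Lemma 4.2 (amalgamation).** *If $\bar r,\bar s$ are threads in $\mathbb P_\alpha$ with the same root and $I\in\mathcal U$, then $r_i$ and $s_k$ are compatible for some $i<k$ in $I$. Consequently $\mathbb P_\alpha$ is $\lambda$-cc.*

The last assertion follows by putting a given sequence $\bar r$ into $M$ and taking $\bar s=\bar r$.

*Proof of Lemma 4.1.* By induction, Lemma 4.2 holds for $\mathbb P_\beta$. In a $\mathbb P_\beta$-extension $V[G]$, call a subset of $\lambda$ *positive* if it meets every member of $\mathcal U$. By the $\lambda$-cc, given a name for fewer than $\lambda$ members of $\mathcal U$, a single member of $\mathcal U$ is forced to be included in all of them. Thus a union of fewer than $\lambda$ nonpositive sets is nonpositive.

Call a thread $\bar t$ in $\mathbb P_\beta$ *live* if $\{i:t_i\in G\}$ is positive. We need a refinement fact.

(R) Let $q\in G$, and let $\langle\varphi_i\rangle\in M$ be a sequence of atomic sentences of the forcing language. If $\{i:t_i\in G\text{ and }\varphi_i\text{ holds}\}$ is positive, then there is a live $\bar t'\le\bar t$ such that $t'_i\le q$ and $t'_i\Vdash\varphi_i$ for most $i$.

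To see this, let $q'\le q$ force that the displayed set is positive. The set of $i$ for which $q'$ and $t_i$ have a common extension forcing $\varphi_i$ lies in $M$ and meets every member of $\mathcal U$. So it lies in $\mathcal U$. Choose such extensions $t'_i$ in $M$, putting $t'_i=t_i$ for the other $i$. If $q'$ forced that $\bar t'$ is not live, it would force a fixed member of $\mathcal U$ to miss $\{i:t'_i\in\dot G\}$. This is impossible, since most $t'_i$ extend $q'$. Now (R) follows by density.

Some condition forces that both $\bar r{\restriction}\beta$ and $\bar s{\restriction}\beta$ are live. Otherwise a fixed member of $\mathcal U$ would be forced to miss at least one of
$$I_0=\{i:r_i{\restriction}\beta\in G\},\qquad I_1=\{i:s_i{\restriction}\beta\in G\},$$
contradicting Lemma 4.2 for $\mathbb P_\beta$. Work in an extension where both sets are positive, and put
$$Y=\{a<\lambda:\{i\in I_0:a\in X_{z_i}\}\text{ is positive}\}.$$

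Suppose every $Y\cap A_\eta$ is small, and take $\zeta$ from (S2). The positive set $\{i\in I_0:z_i\ge\zeta\}$ is then covered by the nonpositive sets $\{i\in I_0:a\in X_{z_i}\}$, for $a\in\zeta\setminus Y$. This is impossible.

So some $Y\cap A_\eta$ is not small. By (S1), $A_{\eta_i}$ meets $(Y\cap A_\eta)\setminus y$ whenever $\eta_i>\eta$. Since $|A_\eta|<\lambda$, there is $a\in Y\setminus y$ for which $\{i\in I_1:a\in A_{\eta_i}\}$ is positive. By (R), there are live threads $\bar r^0\le\bar r{\restriction}\beta$ and $\bar s^0\le\bar s{\restriction}\beta$ that force the two required statements for most $i$.

It remains to equalize the roots. Given live $\bar r^n$ and $\bar s^n$, some $q\in G$ includes both roots. By (R), there are live $\bar r^{n+1}\le\bar r^n$ and $\bar s^{n+1}\le\bar s^n$ whose roots include $q$. The resulting $\omega$-sequences belong to $V$, by closure of $\mathbb P_\beta$. Their unions are threads with the same root. Appending the unchanged coordinates in $[\beta,\alpha)$ gives $\bar r'$ and $\bar s'$. ∎

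*Proof of Lemma 4.2.* We build decreasing sequences of threads $\bar r^n,\bar s^n$ with common root $R_n$, starting from $\bar r,\bar s$.

Consider a nonzero coordinate $\beta$ of $R_n$. The order type of $w^{r^n_i}_\beta$ is constant for most $i$. For each $\nu$ below this order type, the $\nu$-th element of $w^{r^n_i}_\beta$ is either constant for most $i$, or diverges. So, for most $i$, the elements of $w^{r^n_i}_\beta$ outside the root are given by fewer than $\kappa$ divergent sequences in $M$. The same holds for $e^{s^n_i}_\beta$.

Apply Lemma 4.1 successively to each such $\beta$ and each pair of these sequences, taking unions at limit steps. Use the suitable pair chosen at $\beta$, and let $y$ be the $y$-component of $R_n$ at $\beta$. Each resulting $a$ lies outside $y^{s^n_k}_\beta$ for most $k$. We obtain $\bar r^{n+1},\bar s^{n+1}$ and $J_n\in\mathcal U$ with the following property.

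$(**)$ Let $i,k\in J_n$, and let $\beta>0$ be a coordinate of $R_n$. Suppose $z\in w^{r^n_i}_\beta$ and $\eta\in e^{s^n_k}_\beta$, and neither entry is in $R_n$. Then for some $a\notin y^{s^n_k}_\beta$,
$$r^{n+1}_i{\restriction}\beta\Vdash a\in\dot X^\beta_z\qquad\text{and}\qquad s^{n+1}_k{\restriction}\beta\Vdash a\in\dot A^\beta_\eta.$$

Let $\bar r^\omega,\bar s^\omega$ be the unions, with common root $R=\bigcup_nR_n$. For a small set $x$ of entries, let $\operatorname{cl}(x)$ consist of all possible entries whose coordinate occurs in $x$ and whose height is at most the supremum of the heights in $x$. This set has size less than $\lambda$. By (3), we can choose first $i$ and then $k>i$ in $I\cap\bigcap_nJ_n$ such that
$$r^\omega_i\cap\operatorname{cl}(R)=R,\qquad s^\omega_k\cap\operatorname{cl}(r^\omega_i)=R.\tag{4}$$

By (4), $t=r^\omega_i\cup s^\omega_k$ is a condition. We verify (2) for $t\le r^n_i$ and $t\le s^n_k$, for all $n$, by induction on the coordinate $\beta$.

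For $t\le r^n_i$, suppose $z\in w^t_\beta$ is new and $z<\eta\in e^{r^n_i}_\beta$. The entry for $z$ lies in $\operatorname{cl}(r^\omega_i)$, so by (4) it lies in $r^m_i$ for some $m\ge n$. Then (2) follows from $r^m_i\le r^n_i$ and $t{\restriction}\beta\le r^m_i{\restriction}\beta$.

For $t\le s^n_k$, suppose $z\in w^t_\beta$ is new and $z<\eta\in e^{s^n_k}_\beta$. If $z$ comes from $s^\omega_k$, argue in the same way. Otherwise $z$ comes from $r^\omega_i\setminus R$. By (4), $\beta$ is a coordinate of $R$, and $z$ exceeds all heights in $R$. Hence so does $\eta$. For sufficiently large $m\ge n$, property $(**)$ gives $a\notin y^{s^m_k}_\beta\supseteq y^{s^n_k}_\beta$ such that $t{\restriction}\beta$ forces $a\in\dot X^\beta_z\cap\dot A^\beta_\eta$. ∎

Put $\mathbb P=\mathbb P_{\lambda^+}$. Any $\lambda$ conditions lie in a proper initial part of the iteration, so $\mathbb P$ is $\lambda$-cc. It forces $\lambda=\kappa^+$, and every subset of $\lambda$ in the extension appears at a stage below $\lambda^+$. Let $G$ be $\mathbb P$-generic, and put $G_\beta=G\cap\mathbb P_\beta$.

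**Lemma 4.3.** *A suitable pair in $V[G_\beta]$ all of whose terms are subsets of $\kappa$ remains suitable in $V[G]$.*

*Proof.* Mixing with the trivial pair, take a name forced to be such a pair. Suppose (S2) fails later. Then there are $\alpha\in(\beta,\lambda^+)$, a $\mathbb P_\alpha$-name $\dot Y$ and, for each $i<\lambda$, a condition $r_i\in\mathbb P_\alpha$ and ordinals $z_i\ge i$, $\gamma_i<\kappa$ with
$$r_i\Vdash\dot X_{z_i}\subseteq\dot Y\ \text{ and }\ \dot Y\cap\dot A_i\subseteq\gamma_i.$$
Choose $M$ containing these objects, and choose $\mathcal U$. Most $\gamma_i$ equal a fixed $\gamma$. Apply Lemma 4.1 with $\bar s=\bar r$, $\eta_i=i$ and $y=\gamma$, and then apply Lemma 4.2. We obtain $a\notin\gamma$, indices $i,k$ with $\gamma_k=\gamma$, and a common extension of $r_i,r_k$ forcing $a\in\dot X_{z_i}\cap\dot A_k$. This extension also forces $\dot X_{z_i}\cap\dot A_k\subseteq\gamma$, a contradiction. ∎

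### 4.3. Proof of Theorem C

For $\beta<\lambda^+$ we have $|\mathbb P_\beta|=\lambda$. Since $2^\lambda=\lambda^+$, we can arrange that every nice name for a pair of sequences is considered at some later stage. At that stage use the pair if it is suitable, and the trivial pair otherwise. Suitability passes down from $V[G]$ to any $V[G_\beta]$ containing the pair. Therefore, **in $V[G]$ every suitable pair has a witness.**

**The dichotomy holds.** Suppose (D1) fails for $\mathcal I$ and $\mathcal X$ in $V[G]$. In $V$, take $M\prec H_\chi$ containing the iteration and names for these objects, with $|M|=\lambda$, $\lambda\subseteq M$ and $M^{<\lambda}\subseteq M$. Put $\beta=M\cap\lambda^+$.

By the $\lambda$-cc, the nice $\mathbb P$-names in $M$ for subsets of $\kappa$ are exactly the nice $\mathbb P_\beta$-names for such sets. For each of them, membership in $\dot{\mathcal I}$ and in $\dot{\mathcal X}$ is decided by a maximal antichain included in $\mathbb P_\beta$. Hence $\mathcal I'=\mathcal I\cap V[G_\beta]$ and $\mathcal X'=\mathcal X\cap V[G_\beta]$ belong to $V[G_\beta]$. By elementarity of $M[G]$, in $V[G_\beta]$ the family $\mathcal I'$ is a P-ideal and (D1) fails for $\mathcal I',\mathcal X'$.

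Work in $V[G_\beta]$, where $2^\kappa=\lambda$. Choose a cofinal $\subseteq^*$-increasing sequence $\langle A_\eta:\eta<\lambda\rangle$ in $\mathcal I'$. Enumerate $(\mathcal I')^\perp$ as $\langle Y_\xi:\xi<\lambda\rangle$, and choose $X_z\in\mathcal X'$ included in no $Y_\xi$ with $\xi\le z$. This pair is suitable. By Lemma 4.3 it is suitable in $V[G]$, so it has a witness $Z$. Restricting both sequences to $Z$ and reindexing gives (D2).

**There are no $\kappa^+$-Suslin trees.** Suppose $T$ is one, with underlying set $\lambda$. We may assume that every node has $\lambda$ successors. Let $X_z$ be the set of predecessors of $z$. By Kurepa's lemma, a tree of height $\kappa^+$ whose levels are all small has a cofinal branch. So above each node $t$ there is an antichain $K_t$ of size $\kappa$.

Let $\mathcal K$ consist of the bounded subsets of $\lambda$ having small intersection with every $X_z$. Any sets $B_i\in\mathcal K$, for $i<\kappa$, have a $\subseteq^*$-bound in $\mathcal K$. Indeed, choose a level above all the $B_i$, enumerate the nodes up to and including that level as $\langle t_j:j<\kappa\rangle$, and take
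$$\bigcup_{i<\kappa}\Bigl(B_i\setminus\bigcup_{j\le i}X_{t_j}\Bigr).$$
So we can choose a $\subseteq^*$-increasing sequence $A_\eta\in\mathcal K$ with $K_\eta\subseteq^*A_\eta$.

If $Y$ has small intersection with every $A_\eta$, then $T\setminus Y$ is dense in $T$. It therefore includes a maximal antichain, of size at most $\kappa$. All but boundedly many nodes lie above a member of this antichain, which gives (S2).

Let $Z$ be a witness. If a node $t$ had $\kappa$ predecessors in $Z$, we would contradict the definition of a witness by taking $\eta>\sup X_t$ and $y=X_t\cap A_\eta$. So $Z$, in the tree order, has height at most $\kappa$. One of its levels is an antichain of size $\kappa^+$, a contradiction. ∎

## 5. Closed quotients

**Theorem 5.1.** *Every subset of $\kappa$ in $V[G]$ belongs to an intermediate model $V'$ such that $V'$ is an extension of $V$ by a forcing of size less than $\lambda$, and $V[G]$ is an extension of $V'$ by a ${<}\kappa$-closed forcing.*

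*Proof.* Fix a nice name for the subset. In $V$, choose an $\in$-chain $\langle N_n:n<\omega\rangle$ of elementary submodels of $H_\chi$ containing $\kappa$, the iteration and the name, with $|N_n|<\lambda$ and $\xi_n=N_n\cap\lambda\in\lambda$. Put $N=\bigcup_nN_n$ and $\xi=\sup_n\xi_n$.

Every member of $N$ of size less than $\lambda$ is included in $N$. In particular this holds for conditions and antichains. Also, by the $\lambda$-cc,
$$\Vdash\dot A^\beta_\eta\subseteq\xi\quad\text{whenever }\beta,\eta\in N.\tag{5}$$
An entry lies in $N$ exactly when its coordinate lies in $N$ and its height is below $\xi$. For any condition $p$, the set $p\cap N$ is a condition. We have $p\le p\cap N$, since (2) is vacuous.

Call $p$ *flat* if for every nonzero $\beta\in N\cap\operatorname{dom}p$ and every $n<\omega$:

- $\xi_n\in e^p_\beta$;
- $p{\restriction}\beta\Vdash\dot A^\beta_{\xi_n}\setminus\dot A^\beta_\eta\subseteq y^p_\beta$ for every $\eta\in e^p_\beta\setminus\xi$.

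Flat conditions are dense in each $\mathbb P_\alpha$. Indeed, first add the $\xi_n$. Then, using (S1) and closure, decide each of the relevant small differences and add it to $y_\beta$. Repeat this $\omega$ times and take the union. Flatness is preserved by restriction, by intersection with $N$, and by unions of decreasing sequences of length less than $\kappa$.

**Claim 1.** *Let $\langle p_i:i<\mu\rangle$, where $0<\mu<\kappa$, be a decreasing sequence of flat conditions. Let $q\subseteq N$ be a condition with $q\le p_i\cap N$ for all $i$. Then $t=q\cup\bigcup_ip_i$ extends $q$ and every $p_i$. Moreover $t\cap N=q$, and $t$ is flat if $q$ is.*

Clearly $t$ is a condition with $t\cap N=q$, so $t\le q$. We check (2) for $t\le p_i$, for all $i$, by induction on $\beta$.

Let $z\in w^t_\beta$ be new, with $z<\eta\in e^{p_i}_\beta$. If $z$ comes from some $p_j$, use $p_j\le p_i$. Otherwise $z$ comes from $q$, so $\beta\in N$ and $z<\xi$. If $\eta<\xi$, then (2) follows from $q\le p_i\cap N$ and (5).

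If $\eta\ge\xi$, choose $n$ with $z<\xi_n$. By the case just treated, $t{\restriction}\beta$ forces that some point of $\dot X^\beta_z\cap\dot A^\beta_{\xi_n}$ lies outside $y^{p_i}_\beta$. By flatness of $p_i$, that point belongs to $\dot A^\beta_\eta$. This proves $t\le p_i$. If $q$ is flat, then $t$ inherits flatness from $q$ and the $p_i$.

**Claim 2.** *If $p$ is flat, $q\subseteq N$ and $p\le q$, then $p\cap N\le q$.*

We prove this for $p\in\mathbb P_\alpha$ by induction on $\alpha$. Suppose (2) fails for $p\cap N$ and $q$, at $\beta,z,\eta\in N$. Then some flat $t\le(p{\restriction}\beta)\cap N$ in $\mathbb P_\beta$ forces
$$\dot X^\beta_z\cap\dot A^\beta_\eta\subseteq y^q_\beta.$$
By induction, $t\cap N\le(p{\restriction}\beta)\cap N$. By Claim 1, $t\cap N$ is compatible with $p{\restriction}\beta$, which forces the opposite statement. By (5), some extension of $t\cap N$ therefore forces $a\in\dot X^\beta_z\cap\dot A^\beta_\eta$, for some $a\in\xi\setminus y^q_\beta$.

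The model $N$ contains a maximal antichain deciding this last statement. So there are $t_0\in N\cap\mathbb P_\beta$ forcing it and a flat $t'\in\mathbb P_\beta$ below both $t_0$ and $t\cap N$. By induction, $t'\cap N$ is also below both. By Claim 1, $t'\cap N$ is compatible with $t$. But $t_0$ and $t$ are incompatible. This proves Claim 2.

Let $\mathbb F$ be the dense set of flat conditions, and let $\mathbb F_N=\{p\in\mathbb F:p\subseteq N\}$. The forcing $\mathbb F_N$ is ${<}\kappa$-closed and has size less than $\lambda$. The map $p\mapsto p\cap N$ is order-preserving by Claim 2, and is a projection from $\mathbb F$ onto $\mathbb F_N$ by Claim 1. Hence $G_N=G\cap\mathbb F_N$ is generic, and $V[G]$ is an extension of $V'=V[G_N]$ by
$$\mathbb R=\{p\in\mathbb F:p\cap N\in G_N\}.$$

By Claim 2, a condition in $N$ belongs to $G$ exactly when it lies above a member of $G_N$. Thus the given subset of $\kappa$ belongs to $V'$.

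Finally, let $\langle p_i:i<\mu\rangle\in V'$ be decreasing in $\mathbb R$, with $\mu<\kappa$. By closure of $\mathbb F_N$, this sequence belongs to $V$. Again by closure, densely many conditions of $\mathbb F_N$ are either below all $p_i\cap N$ or incompatible with one of them. So some $q\in G_N$ is below all $p_i\cap N$. Claim 1 now gives a lower bound in $\mathbb R$. ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Use the extension $V[G]$ of Section 4. Since $\mathbb P$ is ${<}\kappa$-closed, it preserves $V_\kappa$, the inaccessibility of $\kappa$, and $\diamondsuit_S$. By Theorem C, $\mathsf D_\kappa$ holds.

To verify $\mathsf G(S)$, code a given family $Y$ by a subset of $\kappa$, and take $V'\ni Y$ from Theorem 5.1. In $V'$ the cardinal $\lambda$ is inaccessible, so the closed quotient collapses $(2^\kappa)^{V'}$ to $\kappa$. Theorem 3.1, applied in $V'$, gives $\mathsf G(S)$ for $Y$. Thus Proposition 2.2 applies in $V[G]$, where we now work.

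(1) Let $\mathbb B$ be the completion of a random-like forcing. Suppose first that it adds no subset of $\kappa$. By the $\kappa^+$-cc it adds no $\kappa$-sequence of ordinals, so any $\kappa$ maximal antichains have a common refinement. Build a refining sequence of $\kappa^+$ maximal antichains, splitting every element at each successor step. Its union is a $\kappa^+$-Suslin tree, contrary to Theorem C.

So, after restricting to a condition, $\mathbb B$ has a name $\dot x$ for a new element of $2^\kappa$. Below any $p$, strategic closure gives a decreasing $\kappa$-sequence deciding all values of $\dot x$. The decided values form an $x$ as in (†). Proposition 2.2 says that $\mathbb B$ is not bounding, a contradiction.

(2) Let $\mathbb B$ be the algebra of Borel sets modulo a null-like ideal. It is complete, $\kappa^+$-cc and bounding, and joins of size at most $\kappa$ are given by unions. The cones define a name $\dot x$ for an element of $2^\kappa$. This element is new, because singletons are null.

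Given a positive set $P$, remove all null sets of the form $P\cap[t]$. There are at most $\kappa$ of them, so some point $x$ remains. This point satisfies (†), and Proposition 2.2 again gives a contradiction. ∎

For Shelah's weaker closure requirement we need one more lemma. The use of square sequences to lengthen strategies follows Ishiu and Yoshinobu [IY].

**Lemma 6.1.** *If $\kappa$ is the least inaccessible and $V_\kappa=L_\kappa$, then a forcing that is $\theta$-strategically closed for every $\theta<\kappa$ is $\kappa$-strategically closed.*

*Proof.* Let $E$ be the club of uncountable limit cardinals below $\kappa$. These are all singular. Write $\nu^*=\min(E\setminus(\nu+1))$.

Jensen's global square [Je] gives clubs $C_\delta\subseteq\delta$, for singular limit ordinals $\delta<\kappa$, such that $\operatorname{otp}C_\delta<\delta$, and every limit point $\gamma<\delta$ of $C_\delta$ is singular with $C_\gamma=C_\delta\cap\gamma$. Define clubs $c_\delta\subseteq\delta$ for all limit $\delta<\kappa$ by recursion, using the first applicable clause.

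- If $\mu=\sup(E\cap\delta)<\delta$, let $c_\delta$ be the interval $(\mu,\delta)$.
- If $C_\delta\cap E$ is bounded in $\delta$, then $\operatorname{cf}\delta=\omega$. Let $c_\delta$ be any cofinal set of order type $\omega$.
- Otherwise let $\pi:\bar\delta\to C_\delta\cap E$ be the increasing enumeration, and put $c_\delta=\pi[c_{\bar\delta}]$.

By induction, $\operatorname{otp}c_\delta\le(\min c_\delta)^*$, and $c_\gamma=c_\delta\cap\gamma$ at limit points $\gamma$ of $c_\delta$.

For each $\nu<\kappa$, fix a winning strategy $\sigma_\nu$ for the game of length $\nu^*+1$. Call a closed set $c\subseteq\kappa$ with a maximum *good* if $\operatorname{otp}c\le(\min c)^*+1$ and $c\cap\gamma=c_\gamma$ at every limit point $\gamma$ of $c$.

In the game of length $\kappa$, COM constructs at round $\gamma$ an auxiliary position for every good $c$ with maximum $\gamma$. This position follows $\sigma_{\min c}$, has its rounds indexed by $c$, and extends the positions for the good initial segments of $c$. It ends with a move $m_c$ of COM. We require $p_\gamma\le m_c$. If $|c|>1$, we also require that $m_c$ lie below all real moves of earlier rounds. If $|c|=1$, then $m_c=1$.

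At a successor round, start with INC's last real move as the current condition. At a limit round $\gamma$, the set $c=c_\gamma\cup\{\gamma\}$ is good. Let $m_c$ be the strategy's response to the union of the earlier positions along $c_\gamma$. It lies below all earlier real moves, and serves as the current condition.

Now run through the remaining good sets $c$ with maximum $\gamma$ and $|c|>1$. For each, $c\cap\gamma$ is good. Let INC play the current condition in the position for $c\cap\gamma$, and make the response $m_c$ the current condition. There are fewer than $\kappa$ such sets. By interleaving one further winning strategy of sufficient length, we pass through all limit steps and obtain a final lower bound $p_\gamma$. ∎

*Proof of Corollary B.* Work in $L$ with a weakly compact cardinal $\lambda$. The least inaccessible $\kappa$ is below $\lambda$ and is not weakly compact. By [FL], there is a ${<}\kappa$-closed random-like forcing at $\kappa$. By [Je], Theorem A applies. In the resulting extension, $\kappa$ is still the least inaccessible and $V_\kappa=L_\kappa$. By Theorem A and Lemma 6.1, there is no random-like forcing at $\kappa$ there, even with the weaker closure requirement. ∎

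## 7. The Cohen–Shelah forcing

The hypotheses of [CS] allow a non-reflecting stationary set $S_*$ of strong limit cardinals with $\diamondsuit_{S_*}$. This holds in the model of Theorem A, so the conflict needs an explanation. We refer to Section 2.2 of the January 2023 version of [CS].

Unwinding the definition there, each $\delta\in S_*$ is assigned a fixed set $N_\delta$ of nodes of level $\delta$. A condition is determined by a trunk $\eta$ and a nowhere stationary set $S\subseteq S_*$. It is obtained by deleting the nodes of $N_\delta$, and their extensions, for all $\delta\in S$ above the trunk. Every node of a condition lies on a cofinal branch.

Assume $S_*$ is non-reflecting. Let $T_\eta$ be the tree obtained by making these deletions at *all* levels of $S_*$ above $\eta$. It is included in every condition with trunk $\eta$. It also has nodes at every level, because every bounded part of $S_*$ is nowhere stationary.

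If some condition is included in some $T_\eta$, then its extensions are determined by their trunks, and below it the forcing is $\kappa$-Cohen forcing. Otherwise the generic branch $x$ leaves every $T_\eta$. Let $f(\alpha)$ be the level at which it leaves $T_{x\restriction\alpha}$. A condition whose trunk $\eta$ has length $\alpha$ can be extended along $T_\eta$ to make $f(\alpha)$ arbitrarily large. So no condition forces a ground-model bound on $f$. In either case the forcing is not bounding.

The results of [Sh] and [FL] are unaffected.

## 8. Remaining questions

We do not know whether the weakly compact cardinal is necessary in Corollary B. We also do not know whether Theorem A can be strengthened so that every atomless, $\kappa^+$-cc, $\kappa$-strategically closed forcing adds a $\kappa$-Cohen real. That would settle [Sh, Question 1.1(1)] as well.
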